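\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage[textwidth=14.5cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OF}{\mathcal{O}_{\mathcal F}}
\newcommand{\tF}{t_{\mathcal F}}
\newcommand{\EF}{\widetilde{E}\mathcal{F}}
\newcommand{\DA}{\mathcal{D}(\mathcal{A})}
\newcommand{\TSp}{\mathbb{T}\mathrm{Sp}_{\mathbb Q}}
\newcommand{\SpT}{\mathbf{Sp}^{\mathbb T}_{\mathbb Q}}
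\newcommand{\Eone}{\mathrm{E}^1_\infty}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Cn}{C\langle n\rangle}
\newcommand{\algin}[2]{#1\textnormal{-alg-in-}#2}
\newcommand{\lra}{\longrightarrow}

\title[Rational na\"ive-commutative ring $SO(2)$-spectra]{Rational na\"ive-commutative ring $SO(2)$-spectra from a single pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes, Greenlees and K\k{e}dziorek proved that rational na\"ive-commutative ring $SO(2)$-spectra are Quillen equivalent to commutative algebras in Greenlees's algebraic model. We give a short proof that assumes no earlier comparison between the model and spectra. One pullback square defines a functor from the model to spectra. Geometric fixed points show that it is symmetric monoidal, and duality then reduces full faithfulness to a calculation of maps out of the unit. The same test identifies modules over equivariant elliptic cohomology with the periodic derived category of the curve.
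\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Rational equivariant ring spectra}
Let $\T=SO(2)$. Greenlees \cite{Gre99} described rational $\T$-equivariant cohomology theories by an abelian category $\cA=\cA(\T)$. Shipley \cite{Shi02} obtained a Quillen equivalence between rational $\T$-spectra and the category $d\cA$ of differential objects, and Barnes, Greenlees, K\k{e}dziorek and Shipley \cite{BGKS} made the comparison symmetric monoidal.

Commutative rings need further care, because equivariant commutativity comes in several strengths \cite{BH15}. The weakest, called \emph{na\"ive}, is an action of a non-equivariant $\mathrm E_\infty$-operad $\Eone$ on which $\T$ acts trivially. Barnes, Greenlees and K\k{e}dziorek \cite{BGK} showed that this is the strength seen by $d\cA$.

\subsection*{Contents of Part 1}
We give a new proof of their main theorem, which is Theorem \ref{thm:main} below.

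\begin{thmA}
There is a zig-zag of Quillen equivalences
\[
\algin{\Eone}{\TSp}\ \simeq\ \algin{\Comm}{d\cA(\T)}.
\]
It can be taken to have length two.
\end{thmA}

The model structures are those of \cite{BGK}. They are lifted from the rational positive stable model structure on orthogonal $\T$-spectra and from the dualizable model structure on $d\cA$.

\subsection*{Summary of the comparison}
An object $X$ of $d\cA$ is a map $N\to\tF\otimes V$ of differential modules over a graded ring $\OF$. We construct a commutative $\OF$-algebra $R$ in the $\infty$-category of rational $\T$-spectra, and define a $\T$-spectrum $\Theta X$ by the pullback
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Theta X\ar[r]\ar[d]&\EF\wedge V\ar[d]\\
R\otimes_{\OF}N\ar[r]&R\otimes_{\OF}(\tF\otimes V).
}}
\end{equation}
Section \ref{sec:spectra} shows that $\Theta$ is a symmetric monoidal equivalence. The geometric fixed points of $\Theta X$ can be read off from the square, and they are monoidal in $X$. Since $d\cA$ is generated by dualizable objects, full faithfulness need only be checked on maps out of the unit. On both sides these are computed by the homotopy pullback of $N\to\tF\otimes V\leftarrow V$. Finally, the Gysin sequence puts the orbits in the image.

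Section \ref{sec:rings} passes to strict algebras. One argument treats both ends, and no algebras have to be considered in between.

\subsection*{Relation to other work}
The proof in \cite{BGK} lifts each step of a long zig-zag, adapted from \cite{BGKS,GS18}, to categories of algebras. That zig-zag passes to modules over a diagram of rings and cellularizes. It then takes fixed points, moves to chain complexes, and proves formality of the diagram and of the cells. Last, it removes the cellularization using a torsion functor and the Cellular Skeleton Theorem. The later treatments of the underlying equivalence in \cite{BG20,Gre25} also go through modules over a diagram of rings.

Here there is no category of diagrams, and so no cellularization to introduce and remove. We do not need the torsion functor, the fixed point equivalences for module categories, the formality of the cells, or a strictly commutative model of $\EF$. All that remains of formality is that $\Q[c]$ is a free commutative algebra. In exchange we use the standard theory of $\infty$-categories, and the middle term of our zig-zag is not explicit.

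Several ideas are borrowed. The square \eqref{eq:square} is the Tate square of \cite{GM95}, which underlies all the work above. The rings $R$ and $\OF$, and the description of maps out of the unit by a pullback, are due to Greenlees \cite{Gre99,Gre25}. The use of freeness to prove formality comes from \cite{GS18,BGKS}. Proposition \ref{prop:rect} follows Lurie's rectification argument \cite[Theorem 4.5.4.7]{HA}, generalized in \cite{PS18}, and its use of index categories with finite coproducts comes from \cite{HNP19,PS18}. Our contribution is to define the comparison in one step, starting from $d\cA$ itself, and to prove it monoidal \emph{before} proving it an equivalence.

\subsection*{Contents of Part 2}
Theorem A is applied in \cite{BGK} to modules over equivariant elliptic cohomology. Part 2, which is not needed for Theorem A, recovers that application as an equivalence of symmetric monoidal $\infty$-categories, and hence of tensor triangulated categories. In \cite{BGK} the application is also stated as a monoidal Quillen equivalence of particular point-set models. We do not reprove that refinement.

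\subsection*{Notation}
We write $C_n\subset\T$ for the subgroup of order $n$. For a model category $\sM$, we write $\sM^c$ for its cofibrant objects and $\sM_\infty$ for its underlying $\infty$-category. A graded ring $A$ is given the zero differential, and $\Mod_A$ is its derived $\infty$-category. We identify $\Mod_\Q$ with rational spectra \cite[Theorem 7.1.2.13]{HA}. Constructions in $\infty$-categories are derived. A stable $\infty$-category is \emph{generated} by a set of objects if it is their closure under shifts and colimits.

\part{The comparison with the algebraic model}

\section{Recollections}

\subsection{The algebraic model}
Let $\OF=\prod_{n\ge1}\Q[c_n]$, with $c_n$ in degree $-2$, and let $e_n$ be the idempotent of the $n$th factor. Let $\tF=\mathcal E^{-1}\OF$ be the subring of $\prod_n\Q[c_n^{\pm1}]$ whose elements have almost all components in $\Q[c_n]$. Put $\Q_n=\Q[c_n]/(c_n)$. The $\OF$-module $\tF$ is flat, $\tF\otimes_{\OF}\Q_n=0$, and
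\[
\tF/\OF=\bigoplus_n\Q[c_n^{\pm1}]/\Q[c_n]
\]
is a union of finite extensions of shifts of the $\Q_n$.

An object $X$ of $\cA$ consists of a graded $\OF$-module $N$ (the \emph{nub}), a graded vector space $V$ (the \emph{vertex}), and an $\OF$-map $\beta\colon N\to\tF\otimes V$ inducing an isomorphism $\tF\otimes_{\OF}N\cong\tF\otimes V$. Morphisms are compatible pairs of maps. Kernels, colimits and tensor products are formed on nubs and vertices. The unit is $S^0=(\OF\to\tF\otimes\Q)$, and we put $\sigma_n=(\Q_n\to0)$.

The category $d\cA$ is a 2-pullback of categories of differential modules along left adjoints, so it is locally presentable. It has two model structures whose weak equivalences are the homology isomorphisms.
\begin{enumerate}[label=(A\arabic*)]
\item In the \emph{injective} model structure the cofibrations are the monomorphisms \cite[Appendix B]{Gre99}.
\item The \emph{dualizable} model structure is cofibrantly generated, symmetric monoidal, and satisfies the monoid axiom. Its generating cofibrations are the maps $S^{k-1}\otimes P\to D^k\otimes P$ with $P\in\cA$ dualizable \cite[Section 6]{Bar16}.
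\end{enumerate}
We use (A2) unless we say otherwise. It shows that $\DA=(d\cA)_\infty$ is presentably symmetric monoidal, stable, and generated by dualizable objects.

The nub of a dualizable object is a dualizable module, hence projective. So $X\mapsto N$ and $X\mapsto V$ are strong symmetric monoidal left Quillen functors, and they preserve all weak equivalences. They induce colimit-preserving symmetric monoidal functors from $\DA$ to $\Mod_{\OF}$ and $\Mod_\Q$.

\subsection{Rational \texorpdfstring{$\T$}{T}-spectra}
Let $\SpT=(\TSp)_\infty$, with unit $\bS$. We regard rational complexes as $\T$-spectra by inflation, whose right adjoint is $(-)^\T$. We use the following standard facts \cite{LMS,MM02}.
\begin{enumerate}[label=(T\arabic*)]
\item The orbits $\bS$ and $\T/C_{m+}$ are compact generators. The functor $\iHom(\T/C_{m+},-)$ factors through restriction to $C_m$, and $\iHom(\T/C_{m+},\bS)\simeq\Sigma^{-1}\T/C_{m+}$.
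\item The geometric fixed point functors $\Phi^H\colon\SpT\to\Fun(B(\T/H),\Mod_\Q)$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. For a based $\T$-CW complex $Y$, the object $\Phi^H\Sigma^\infty Y$ is the reduced rational chain complex of $Y^H$.
\item The ring $\pi_*^{C_m}\bS$ is concentrated in degree $0$. Taking degrees on $C_n$-fixed points identifies it with $\prod_{n\mid m}\Q$.
\item The spectrum $\EF$ is an idempotent commutative algebra, with $\Phi^{C_n}\EF=0$ and $(\EF)^\T\simeq\Phi^\T\EF\simeq\Q$. The map $Y\to\EF\wedge Y$ is an equivalence when $\pi_*^{C_m}Y=0$ for all $m$.
\end{enumerate}

As in \cite{BGK}, the choice of the operad $\Eone$ does not matter \cite[Theorem A.3]{BH15}. We take each $\Eone(n)$ to be a contractible free $\Sigma_n$-CW complex. The cofibrantly generated model structure on the left of Theorem A is constructed in \cite[Theorem 4.4 and Appendix A]{BGKfin}.

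\subsection{Model categories and \texorpdfstring{$\infty$}{infinity}-categories}
Section \ref{sec:rings} uses four general results.
\begin{enumerate}[label=(M\arabic*)]
\item For a model category $\sM$ and a small category $I$, every functor $I\to\sM_\infty$ is represented by a functor $I\to\sM$. The $\infty$-category $\sM_\infty$ is cocomplete, homotopy colimits compute its colimits, and Quillen adjunctions induce adjunctions \cite[Chapter 7, especially Theorem 7.9.8]{Cis}.
\item Let $\sM$ be a cofibrantly generated symmetric monoidal model category with cofibrant unit. Let $P$ be a \emph{$\Sigma$-cofibrant} operad in $\sM$, meaning that each $P(n)$ is a projectively cofibrant $\Sigma_n$-object. Then a $P$-algebra built from the initial one by attaching free maps on cofibrations is cofibrant in $\sM$ \cite[Proposition 12.3.2]{Fre}.
\item Let $G\colon\cB\to\cB'$ be a functor over $\cC$ between cocomplete $\infty$-categories. Suppose that the functors to $\cC$ are conservative, preserve geometric realizations, and have left adjoints $T$ and $T'$. If the canonical map $T'\to GT$ is an equivalence, so is $G$ \cite[Corollary 4.7.3.16]{HA}. For $\cC$ presentably symmetric monoidal, $\CAlg(\cC)\to\cC$ has these three properties, with $T'X=\coprod_n(X^{\otimes n})_{h\Sigma_n}$ \cite[Sections 3.1 and 3.2]{HA}.
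\item Let $\sU(J)$ be the projective model category of simplicial presheaves on a small category $J$. Every functor from $J$ to a cofibrantly generated model category extends, up to weak equivalence, to a left Quillen functor on $\sU(J)$ \cite[Proposition 2.3]{Dug1}. Every combinatorial model category receives a left Quillen equivalence from some left Bousfield localization $\sU(J)/S$ \cite[Theorem 1.1]{Dug2}.
\end{enumerate}

We recognize equivalences by the following familiar test.

\begin{lemma}\label{lem:test}
Let $\Theta\colon\cD\to\cC$ be a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal stable $\infty$-categories, with $\cD$ generated by dualizable objects. Suppose that $[1,X]\to[1,\Theta X]$ is bijective for all $X$, and that the image of $\Theta$ contains a set of generators. Then $\Theta$ is an equivalence.
\end{lemma}

\begin{proof}
For $P$ dualizable we have
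\[
[P,X]=[1,P^\vee\otimes X]\cong[1,(\Theta P)^\vee\otimes\Theta X]=[\Theta P,\Theta X].
\]
The objects $P$ for which $\Theta$ induces an equivalence on all mapping spectra out of $P$ are closed under shifts and colimits. Hence $\Theta$ is fully faithful. Its essential image is then closed under shifts and colimits, and contains generators.
\end{proof}

\section{The model for rational \texorpdfstring{$\T$}{T}-spectra}\label{sec:spectra}

\subsection{The ring spectrum \texorpdfstring{$R$}{R}}
Let $\rho_n$ be the right adjoint of $\Phi^{C_n}$. It is lax symmetric monoidal, so
\[
R_n=\rho_n(\Q)\qquad\text{and}\qquad R=\prod_{n\ge1}R_n
\]
are commutative algebras in $\SpT$. By adjunction, $R_n$ represents the $\T/C_n$-Borel cohomology of $\Phi^{C_n}$. In particular $\pi_*^\T R_n=H^{-*}(B(\T/C_n);\Q)=\Q[c_n]$, where $c_n$ is the Euler class of a faithful character.

In characteristic zero, $\Q[c_n]$ is the free object of $\CAlg(\Mod_\Q)$ on a class of degree $-2$. So $c_n$ defines an equivalence of commutative algebras $\Q[c_n]\to R_n^\T$. The product of these is an equivalence $\OF\to R^\T$, which makes $R$ a commutative $\OF$-algebra.

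\begin{lemma}\label{lem:cells}
The unit $\bS\to R$ restricts to an equivalence on every finite subgroup, and
\[
\pi_*^{C_m}R=\bigoplus_{n\mid m}\Q_n,\qquad
\Sigma^{-1}\T/C_{m+}\simeq\bigoplus_{n\mid m}R\otimes_{\OF}\Q_n .
\]
\end{lemma}

\begin{proof}
If $n\nmid m$ then $(\T/C_m)^{C_n}$ is empty. If $n\mid m$ it is $\T/C_m$, whose $\T/C_n$-Borel construction is the rationally acyclic space $B(C_m/C_n)$. This computes $\pi_*^{C_m}R$. The unit $\pi_0^{C_m}\bS\to\pi_0^{C_m}R_n$ takes the degree on $C_n$-fixed points, so the first claim follows from (T3). Now (T1) and adjunction give
\[
\Sigma^{-1}\T/C_{m+}\simeq\iHom(\T/C_{m+},R)\simeq\prod_{n\mid m}\rho_n\,\iHom(\T/C_{m+},\Q).
\]
For $n\mid m$, the orbit $\T/C_m$ is the unit circle in a character of $\T/C_n$ with Euler class $(m/n)c_n$. By the Gysin sequence, $\iHom(\T/C_{m+},\Q)$ is the cofibre of $c_n\colon\Sigma^{-2}\Q\to\Q$. Applying $\rho_n$ gives the cofibre of $c_n$ on $R_n=e_nR$, which is $R\otimes_{\OF}\Q_n$.
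\end{proof}

\begin{lemma}\label{lem:modules}
Let $M\in\Mod_{\OF}$ and $M'=\tF\otimes_{\OF}M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The natural map $M\to(R\otimes_{\OF}M)^\T$ is an equivalence.
\item We have $\pi_*^{C_m}(R\otimes_{\OF}M')=0$ for all $m$.
\item The map $R\otimes_{\OF}M\to R\otimes_{\OF}M'$ is an equivalence on $\Phi^\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits are compact, so each assertion is preserved by shifts and colimits in $M$, and we may take $M=\OF$. Then (a) holds by construction. By flatness and Lemma \ref{lem:cells}, the group in (b) is $\bigoplus_{n\mid m}\Q_n\otimes_{\OF}\tF=0$. The cofibre in (c) is $R\otimes_{\OF}(\tF/\OF)$, which is built from the spectra $R\otimes_{\OF}\Q_n$. These are retracts of $\Sigma^{-1}\T/C_{n+}$ by Lemma \ref{lem:cells}, so $\Phi^\T$ kills them.
\end{proof}

\subsection{Maps out of the algebraic sphere}
For $X\in d\cA$, let $\Lambda X$ be the homotopy fibre of
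\[
\delta\colon N\oplus V\lra\tF\otimes V,\qquad\delta(x,v)=\beta(x)-1\otimes v.
\]
The functor $\Lambda$ preserves weak equivalences. Since $\tF$ is concentrated in even degrees, $H_0\Lambda S^0=\Q$, generated by the class $u$ of $(1,1)$.

\begin{lemma}\label{lem:unit}
The map $[S^0,X]\to H_0\Lambda X$, $f\mapsto f_*u$, is bijective for all $X\in\DA$.
\end{lemma}

\begin{proof}
We may assume that $X$ is fibrant in the injective model structure. Then $[S^0,X]$ is $H_0$ of the complex of graded maps $S^0\to X$, and this complex is $\ker\delta$. So it suffices to show that $\delta$ is surjective.

The underlying graded object of $X$ is injective in $\cA$. Indeed, a monomorphism $A\to B$ in $\cA$ induces an acyclic cofibration between the cones on $A$ and $B$. Up to a shift, chain maps from these cones to $X$ are graded maps from $A$ and $B$.

Given a homogeneous $\xi\in\tF\otimes V$, adjoin generators $a,b$ of the same degree to form
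\[
X'=\bigl(\beta'\colon N\oplus\OF a\lra\tF\otimes(V\oplus\Q b)\bigr),\qquad
\beta'|_N=\beta,\quad\beta'(a)=\xi+1\otimes b.
\]
The map $\beta'$ is triangular, so $X'$ lies in $\cA$. By injectivity there is a retraction $r\colon X'\to X$. It satisfies $\beta(ra)=\xi+1\otimes rb$, that is, $\xi=\delta(ra,rb)$.
\end{proof}

\subsection{The equivalence}

\begin{definition}
For $X\in\DA$, let $\Theta X$ be the pullback \eqref{eq:square}. The bottom map is induced by $\beta$. The right-hand map is obtained by smashing $\EF$ with the natural map
\[
V\lra\tF\otimes V\lra R\otimes_{\OF}(\tF\otimes V).
\]
This leaves the target unchanged, by Lemma \ref{lem:modules}(b) and (T4).
\end{definition}

The three given corners of the square are colimit-preserving lax symmetric monoidal functors of $X$, and the two maps are monoidal transformations. Pullbacks of lax symmetric monoidal functors are formed objectwise, and in a stable $\infty$-category they commute with colimits. So $\Theta$ is lax symmetric monoidal and preserves colimits.

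\begin{theorem}\label{thm:spectra}
The functor $\Theta\colon\DA\to\SpT$ is a symmetric monoidal equivalence.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:test}.

\emph{Step 1: $\Theta$ is strong monoidal.}
We apply geometric fixed points to \eqref{eq:square}, forgetting the residual actions. The functor $\Phi^\T$ inverts the bottom map, by Lemma \ref{lem:modules}(c). The functor $\Phi^{C_n}$ kills the right-hand column. So the two projections give equivalences of lax symmetric monoidal functors
\[
\Phi^\T\Theta X\simeq V,\qquad\Phi^{C_n}\Theta X\simeq(\Phi^{C_n}R)\otimes_{\OF}N.
\]
By Lemma \ref{lem:cells} we have $\Phi^{C_n}R\simeq\Q$, so the second is extension of scalars along a map of commutative algebras $\OF\to\Q$. Thus both are strong monoidal functors to $\Mod_\Q$. By (T2), the maps $\bS\to\Theta S^0$ and $\Theta X\wedge\Theta Y\to\Theta(X\otimes Y)$ are equivalences.

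\emph{Step 2: maps out of the unit.}
By Lemma \ref{lem:modules}(a) and (T4), taking $\T$-fixed points of the three given corners of \eqref{eq:square} yields $N\to\tF\otimes V\leftarrow V$. Hence $(\Theta X)^\T\simeq\Lambda X$, naturally in $X$. So $\Theta$ induces a natural map
\[
[S^0,X]\lra[\bS,\Theta X]\cong H_0\Lambda X.
\]
By the Yoneda lemma it is $f\mapsto f_*(qu)$, where $qu\in H_0\Lambda S^0=\Q u$ is the image of the identity. This image corresponds to the equivalence $\bS\simeq\Theta S^0$, so $q\ne0$. The map is therefore bijective by Lemma \ref{lem:unit}.

\emph{Step 3: generators.}
We have $\Theta S^0\simeq\bS$ and $\Theta\sigma_n=R\otimes_{\OF}\Q_n$. By Lemma \ref{lem:cells}, $\Theta$ takes $\bigoplus_{n\mid m}\Sigma\sigma_n$ to $\T/C_{m+}$. So the image contains all the orbits.
\end{proof}

\section{The model for na\"ive-commutative ring \texorpdfstring{$\T$}{T}-spectra}\label{sec:rings}

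Theorem \ref{thm:spectra} gives $\CAlg(\DA)\simeq\CAlg(\SpT)$. It remains to express this in terms of model categories.

\begin{lemma}\label{lem:exists}
The dualizable model structure lifts to a combinatorial model structure on $\algin{\Comm}{d\cA}$.
\end{lemma}

\begin{proof}
The category is locally presentable, so Kan's theorem \cite[Theorem 11.3.2]{Hir} applies once we know that cell complexes of free maps on acyclic cofibrations $j$ are weak equivalences. A pushout of an algebra $A$ along the free map on $j$ has the usual filtration by pushouts of the maps $A\otimes(j^{\square n}/\Sigma_n)$, where $j^{\square n}$ is the pushout product power and $n\ge1$ \cite[Section 4.5.4]{HA}. Averaging makes $j^{\square n}/\Sigma_n$ a retract of the acyclic cofibration $j^{\square n}$. The monoid axiom finishes the proof.
\end{proof}

\begin{proposition}\label{prop:rect}
There are equivalences
\[
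(\algin{\Comm}{d\cA})_\infty\simeq\CAlg(\DA),\qquad
(\algin{\Eone}{\TSp})_\infty\simeq\CAlg(\SpT).
\]
\end{proposition}

\begin{proof}
Let $(\sM,P)$ be either $(d\cA,\Comm)$ or $(\TSp,\Eone)$. In the second case we give $\sM$ the ordinary, rather than the positive, rational stable model structure. This has the same weak equivalences, more cofibrations, and a cofibrant unit. Let $\sA$ be the model category of $P$-algebras in the statement, with forgetful functor $U$.

In both cases the generating cofibrations of $\sA$ are free maps on cofibrations of $\sM$. In both cases $P$ is $\Sigma$-cofibrant: in the first because $\Q$ is a retract of $\Q[\Sigma_n]$, and in the second by our choice of operad. So (M2) shows that $U$ takes $\sA^c$ to $\sM^c$. The functor $U\colon\sA_\infty\to\sM_\infty$ is conservative, and its left adjoint $T$ is the derived free functor. We verify the remaining hypotheses of (M3).

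\emph{Step 1: the comparison functor.}
The localization $\sM^c\to\sM_\infty$ is symmetric monoidal. In the algebraic case it therefore takes $\sA^c$ to $\CAlg(\sM_\infty)$.

In the topological case, the coherent nerve of $\sM^c$ is its localization at the homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. So $\sM^c\to\sM_\infty$ factors symmetric monoidally through this nerve. Since $\T$ acts trivially on $P$, an object of $\sA^c$ is a map of topological operads from $P$ to $\sM^c$. The spaces $P(n)$ are contractible, so the operadic nerve of $P$ is equivalent to the commutative $\infty$-operad. We again get a functor $\sA^c\to\CAlg(\sM_\infty)$.

In either case weak equivalences are inverted, and we obtain $G\colon\sA_\infty\to\CAlg(\sM_\infty)$ over $\sM_\infty$.

\emph{Step 2: $U$ preserves geometric realizations.}
Let $I$ be obtained from $\Delta^{\mathrm{op}}$ by freely adjoining finite coproducts. The inclusion $\Delta^{\mathrm{op}}\to I$ is cofinal: its comma categories are, up to opposites, the categories of simplices of finite products of simplices. Every simplicial object in $\sA_\infty$ extends to $I$ by left Kan extension. So it suffices to show that $U$ preserves colimits indexed by $I$.

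By (M1), an $I$-diagram is represented by a projectively cofibrant $A\colon I\to\sA$. We have
\[
I(i,-)\times I(j,-)=I(i\sqcup j,-)\qquad\text{and}\qquad I(\emptyset,-)=*.
\]
Hence the projective model structure on $\sM^I$ is monoidal for the objectwise product, its unit is cofibrant, and the constant operad $P$ is $\Sigma$-cofibrant. Applying (M2) in $\sM^I$ shows that $UA$ is projectively cofibrant. So the strict colimits of $A$ and $UA$ are both homotopy colimits. They agree because $I$ is sifted.

\emph{Step 3: free algebras.}
Let $X$ be cofibrant, and positively cofibrant in the topological case. Write $h_*$ for homology in the algebraic case, and for any of the functors $\pi_*^H(-)\otimes\Q$ in the topological case. Consider
\[
\bigoplus_nX^{\otimes n}\lra\bigoplus_n(X^{\otimes n})_{h\Sigma_n}\lra
\bigoplus_nP(n)\otimes_{\Sigma_n}X^{\otimes n},
\]
where the second map is $T'X\to GTX$. The composite is given by iterated multiplication, so on the $n$th summand it is induced by a point of $P(n)$.

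As we work rationally, the first map induces on $h_*$ the projection onto $\bigoplus_nh_*(X^{\otimes n})_{\Sigma_n}$. So does the composite. In the algebraic case this is exactness of coinvariants. In the topological case it follows from the skeletal filtration of $P(n)=E\Sigma_n$, whose cells have trivial $\T$-action. Hence the second map is an equivalence, and (M3) applies.
\end{proof}

The next lemma is a standard consequence of Dugger's work. We include the proof because orthogonal spectra are not combinatorial.

\begin{lemma}\label{lem:zigzag}
Let $\sB$ be a combinatorial model category and $\sA$ a cofibrantly generated one. Every equivalence $\sB_\infty\simeq\sA_\infty$ is induced by left Quillen equivalences $\sB\leftarrow\sU(J)/S\to\sA$.
\end{lemma}

\begin{proof}
Choose $\sU(J)/S\to\sB$ by (M4), and let $L$ be the composite
\[
\sU(J)_\infty\lra(\sU(J)/S)_\infty\simeq\sB_\infty\simeq\sA_\infty.
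\]
By (M1), $L|_J$ is represented by a functor $J\to\sA$. By (M4), this extends to a left Quillen functor $\sU(J)\to\sA$. Its derived functor preserves colimits and agrees with $L$ on $J$. It is therefore equivalent to $L$, since $\sU(J)_\infty$ is the free cocompletion of $J$. In particular it inverts $S$, so it is left Quillen on $\sU(J)/S$ \cite[Section 3.3]{Hir}. There it induces the given equivalence, so it is a Quillen equivalence.
\end{proof}

\begin{theorem}\label{thm:main}
There are left Quillen equivalences
\[
\algin{\Comm}{d\cA(\T)}\ \longleftarrow\ \sU(J)/S\ \lra\ \algin{\Eone}{\TSp}.
\]
On underlying objects, the resulting equivalence of homotopy theories is $\Theta$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:spectra} and Proposition \ref{prop:rect} give
\[
(\algin{\Comm}{d\cA})_\infty\simeq\CAlg(\DA)\xrightarrow{\ \Theta\ }\CAlg(\SpT)\simeq(\algin{\Eone}{\TSp})_\infty.
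\]
Now apply Lemmas \ref{lem:exists} and \ref{lem:zigzag}.
\end{proof}

\part{An application to elliptic cohomology}

\section{Modules over equivariant elliptic cohomology}

\subsection{Elliptic curves with coordinates}
Let $C$ be an elliptic curve over a $\Q$-algebra, and let $\Cn$ be the divisor of points of exact order $n$. For a finite non-empty set $S$ of positive integers, the open set $U_S=C\setminus\bigcup_{n\in S}\Cn$ is affine. Since $U_{\{1\}}$ and $U_{\{2\}}$ cover $C$, the Zariski and torsion point topologies have the same quasi-coherent sheaves. For such a sheaf $M$, put
\[
M_\eta=\operatorname*{colim}_SM(U_S),\qquad M_{(n)}=\operatorname*{colim}_{S\not\ni n}M(U_S).
\]

We fix coordinate data as in \cite{Gre05}. These consist of a nowhere vanishing differential $Dt$, and functions $t_n\in(\cO_C)_{(n)}$ generating the ideal of $\Cn$. Thus $M_\eta=M_{(n)}[t_n^{-1}]$.

Let $P\cO_C=\cO_C[Dt^{\pm1}]$, with $Dt$ in degree $2$. Let $\cD(PC)$ be the derived $\infty$-category of differential quasi-coherent $P\cO_C$-modules. We represent its objects by K-flat modules that are flat in each degree. It is generated by the dualizable objects $P\cO_C(Z)$, for $Z$ a torsion point divisor, since these include the powers of an ample line bundle.

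\subsection{From sheaves to the algebraic model}
The following construction is essentially that of \cite{Gre05}. For $M$ as above, define
\[
p_n\colon\tF\otimes M_\eta\lra M_\eta,\qquad p_n(x\otimes m)=x_n(t_n/Dt)\,m,
\]
where $x_n\in\Q[c_n^{\pm1}]$ is the $n$th component of $x$. Let $NM$ consist of those $y$ with $p_n(y)\in M_{(n)}$ for all $n$. Any given $y$ satisfies this for almost all $n$, and $p_n(e_k\otimes m)$ is $m$ for $k=n$ and zero otherwise. So there is an exact sequence
\begin{equation}\label{eq:nub}
0\lra NM\lra\tF\otimes M_\eta\lra\bigoplus_nM_\eta/M_{(n)}\lra0.
\end{equation}
The last term is killed by $\tF\otimes_{\OF}-$, so $\Psi M=(NM\to\tF\otimes M_\eta)$ is an object of $d\cA$.

The maps $p_n$ are multiplicative, so $\Psi$ is lax symmetric monoidal. The commutative algebra $\Psi(P\cO_C)$ is, by definition, the object $EC_a$ of \cite{Gre05,BGK}. By Theorem \ref{thm:main}, the elliptic spectrum $EC=\Theta(EC_a)$ is represented by an $\Eone$-ring.

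\begin{theorem}
There is a symmetric monoidal equivalence $\cD(PC)\simeq\Mod_{EC}(\SpT)$.
\end{theorem}

\begin{proof}
By \eqref{eq:nub}, $\Psi$ preserves homology isomorphisms, sums and cones. The localization $d\cA\to\DA$ is lax symmetric monoidal \cite[Theorem A.7]{NS18}. So we obtain a colimit-preserving lax symmetric monoidal functor $\Psi\colon\cD(PC)\to\Mod_{EC_a}(\DA)$. By Theorem \ref{thm:spectra} it suffices to show that this is a symmetric monoidal equivalence. We apply Lemma \ref{lem:test} again.

\emph{Step 1: $\Psi$ is strong monoidal.}
The functors $X\mapsto V$ and $X\mapsto\Q_n\otimes_{\OF}N$ on $\DA$ are symmetric monoidal and preserve colimits. They jointly detect zero objects. Indeed, if $V\simeq0$ then $H_*N$ is the sum of the $c_n$-power torsion modules $e_nH_*N$, and such a module vanishes if $c_n$ acts invertibly.

The first functor takes $\Psi M$ to $M_\eta$. For the second, the multiplicative map $p_n\colon e_nNM\to M_{(n)}$ is onto. Its kernel is that of $\Q[c_n^{\pm1}]\otimes M_\eta\to M_\eta$, on which $c_n$ is invertible. So the second functor takes $\Psi M$ to $M_{(n)}/t_n$. Both $M_\eta$ and $M_{(n)}/t_n$ are extensions of scalars of $M$. Hence $\Psi M\otimes_{EC_a}\Psi M'\to\Psi(M\otimes M')$ is an equivalence.

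\emph{Step 2: maps out of the unit.}
By \eqref{eq:nub}, $\Lambda\Psi M$ is the fibre of $M_\eta\to\bigoplus_nM_\eta/M_{(n)}$. This complex computes $\mathbf R\Gamma(C;M)$. It is the global sections of the resolution of $M$ by the colimit of the sheaves $(U_S\hookrightarrow C)_*M|_{U_S}$ and the quotient of that colimit by $M$, and both terms have no higher cohomology. So Lemma \ref{lem:unit} gives a natural isomorphism
\[
[EC_a,\Psi M]_{EC_a}\cong[P\cO_C,M].
\]
For $M=P\cO_C$ it matches the identity maps, since both correspond to the section $1$. By the Yoneda lemma it is inverse to the map induced by $\Psi$.

\emph{Step 3: generators.}
Let $I_n$ be the kernel of $S^0\to\sigma_n$. Its nub is the projective module $(1-e_n)\OF\oplus c_ne_n\OF$. By the proof of Theorem \ref{thm:spectra}, $S^0$ and the $\sigma_n$ generate $\DA$. So $EC_a$ and the objects $I_n\otimes EC_a$ generate the $EC_a$-modules. An element $y$ of $N(P\cO_C)$ has $p_n(y)\in t_n(P\cO_C)_{(n)}$ exactly when $c_n^{-1}e_ny$ lies in $N(P\cO_C)$. Hence
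\[
I_n\otimes EC_a\cong\Psi\bigl(P\cO_C(-\Cn)\bigr),
\]
and all these generators lie in the image.
\end{proof}

\end{document}
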